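\documentclass[12pt]{amsart}
\usepackage{amssymb}

\swapnumbers
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{propose}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ihom}{\underline{\mathrm{Hom}}}
\newcommand{\et}{\text{\rm \'et}}
\newcommand{\MD}{\mathcal{M}_1^{\rm fr}}
\newcommand{\ML}{\mathcal{M}_1^{a,{\rm fr}}}
\newcommand{\MHS}{{\rm MHS}_1^{\rm fr}}
\newcommand{\FHS}{{\rm FHS}_1^{\rm fr}}
\newcommand{\FH}{F^0_{Hodge}}
\renewcommand{\TH}{T_{Hodge}}
\newcommand{\TF}{T_{\oint}}

\begin{document}

\title{Formal Hodge realization via equivariant maps}
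\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Barbieri-Viale's equivalence between Laumon's 1-motives over $\C$ and torsion free formal Hodge structures of level $\leq 1$. It rests on one algebraicity lemma for equivariant maps. Universal extensions and periods are not needed, and Deligne's equivalence is obtained as a special case.
\end{abstract}

\maketitle

The Hodge realization $\TH$ identifies the category $\MD$ of Deligne's 1-motives over $\C$ with the category $\MHS$ of torsion free graded polarizable mixed Hodge structures of level $\leq 1$ \cite[10.1.3]{D}. Laumon \cite{LAU} extended 1-motives, together with their Cartier duality, to complexes $[F\to G]$ in which $F$ is any torsion free commutative formal group and $G$ is any connected commutative algebraic group. Barbieri-Viale \cite{FHS} described the resulting category $\ML$ by means of the category $\FHS$ of torsion free formal Hodge structures.

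His proof is built on top of Deligne's theory. The realization is assembled from $\TH$, the universal $\G_a$-extension and the period isomorphism \cite[10.1.7--8]{D}. An inverse is found by algebraizing a vector extension of a semi-abelian variety, and the argument of \cite[10.1.3]{D} is invoked once more for the equivalence. Kato and Russell \cite[\S 4]{KR} reformulate the result with explicit functors, leaving the verification to the reader, and Ivorra and Yamazaki \cite[\S 3]{IY} deduce their version from that one. Mazzari's d\'evissage of Laumon's 1-motives to Deligne's \cite[\S 2.3]{MAZ} again goes through universal extensions.

Here we treat the toric and the additive part of $G$ together, so that there is nothing to reduce to. Two observations suffice. First, the Hodge filtration, the comparison isomorphism and one step of the filtration of a formal Hodge structure are determined by the remaining data (Lemma~\ref{red}). Second, an equivariant holomorphic map out of a principal bundle over a projective variety is algebraic (Lemma~\ref{key}). This one statement algebraizes both the group laws and the morphisms. We use no universal extension, no period isomorphism and no computation of Ext groups, and we reprove Deligne's equivalence instead of assuming it.

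The two basic constructions, pulling back along $\exp$ and dividing by $W_{-1}$, are those of \cite{D} and \cite{FHS}. Lemma~\ref{key} adapts Serre's argument for comparing algebraic and analytic principal bundles \cite[no.~20]{GAGA}. Connected formal groups are replaced by their Lie algebras as in \cite[\S 1.5]{BB}. For real algebraic groups, with no formal part, Bao, Chen and Hu \cite[Thm.~3.2]{BCH} give a related classification by filtered lattices; they use GAGA together with the Appell--Humbert theorem and Serre's theory of extensions.

\subsection*{\bf Theorem}(Barbieri-Viale) {\em The realization $\TF:\ML\to\FHS$ is an equivalence of categories with involution. It is the bottom row of a diagram
$$\begin{array}{ccc}
\MD&\stackrel{\simeq}{\longrightarrow}&\MHS\\
\uparrow\downarrow&&\uparrow\downarrow\\
\ML&\stackrel{\simeq}{\longrightarrow}&\FHS
\end{array}$$
whose top row is the equivalence $\TH$. Moreover:
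\begin{itemize}
\item the downward arrows are the canonical inclusions, and the upward arrows $(\ )_{\et}$ are left inverse to them;
\item for every $M$ we have canonically $\TF(M)_{\et}=\TH(M_{\et})$;
\item if $M=M_{\et}$, then $\TF(M)$ is canonically $\TH(M)$.
\end{itemize}}

\medskip
As in \cite[2.3]{FHS}, the involution on $\FHS$ is by definition the one transported from Cartier duality.

Section 1 contains the two lemmas and attaches an algebraic group to a formal Hodge structure. Section 2 defines $\TF$ and proves the theorem.

\section{Formal Hodge structures}

\subsection{Paradigma}
All groups are commutative and everything is over $\C$. Varieties are separated, and a \emph{lattice} in a vector space is a discrete cocompact subgroup. We use the following classical facts.

\begin{itemize}
\item[(F)] \emph{Formal groups} (\cite[\S 4]{LAU}, \cite[\S 1]{BB}). A torsion free formal group splits functorially as $F^0\times F_{\et}$, with $F^0\cong\widehat{\G}_a^s$ and $F_{\et}\cong\Z^r$. Taking differentials identifies homomorphisms from $F^0$ to an algebraic or formal group $G$ with linear maps $\Lie F^0\to\Lie G$.

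\item[(C)] \emph{Chevalley} \cite[III.7]{S}. A connected algebraic group $G$ is, uniquely and functorially, an extension of an abelian variety $A$ by a product $L=T\times V(G)$ of a torus and a vector group. The $L$-bundle $G\to A$ is Zariski locally trivial, as is any torsor under $\G_m$ or $\G_a$ \cite[III.3.7, III.4.9]{MIL}.

\item[(R)] \emph{Riemann} \cite[4.4.3]{D2}. Let $\Lambda\cong\Z^n$. A subspace $\Phi\subseteq\Lambda_\C$ is the Hodge filtration of a polarizable Hodge structure of type $\{(-1,0),(0,-1)\}$ if and only if $\Lambda$ embeds as a lattice in $\Lambda_\C/\Phi$ and the quotient is an abelian variety.

\item[(G)] \emph{GAGA} \cite[nos.~19--20]{GAGA}. Let $X$ be a projective variety. Every holomorphic map from $X$ to a variety is algebraic. The groups $H^1(X,\cO)$ and $H^1(X,\cO^*)$ agree with their analytic counterparts. Hence every holomorphic principal bundle on $X$ with group $\G_m^r\times\G_a^s$ comes from a Zariski locally trivial algebraic one.
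\end{itemize}

An object of $\MHS$ is a free abelian group $H_\Z$ of finite rank, with saturated subgroups $W_{-2}\subseteq W_{-1}\subseteq H_\Z$ and a subspace $\FH\subseteq H_\C$. It is required that $\FH\cap W_{-2,\C}=0$, that $\FH+W_{-1,\C}=H_\C$, and that $\gr_{-1}=W_{-1}/W_{-2}$, with the induced filtration, be a polarizable Hodge structure of type $\{(-1,0),(0,-1)\}$.

\begin{defn}[{\cite[1.1]{FHS}}]
An object $(H,V)$ of $\FHS$ consists of
\begin{itemize}
\item a torsion free formal group $H=H^0\times H_\Z$, with a structure $H_{\et}=(H_\Z,W_*,\FH)\in\MHS$ on its \'etale part;
\item finite dimensional vector spaces $V^0\subseteq V^1\subseteq V$ and a homomorphism $v:H\to V$;
\item an isomorphism $\sigma:H_\C/\FH\to V/V^0$ which carries $W_{-2,\C}$ onto $V^1/V^0$ and sends the class of $x\in H_\Z$ to that of $v(x)$.
\end{itemize}
A morphism is a pair of a homomorphism $f:H\to H'$ and a linear map $g:V\to V'$ such that $gv=v'f$, the map $f$ induces a morphism $H_{\et}\to H'_{\et}$, the map $g$ respects $V^0$ and $V^1$, and the induced maps commute with $\sigma$ and $\sigma'$.
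\end{defn}

\subsection{Reduced data}
Much of this definition is redundant.

\begin{lemma}\label{red}
Let $H$ be a torsion free formal group with saturated subgroups $W_{-2}\subseteq W_{-1}\subseteq H_\Z$, let $V^0\subseteq V$ be finite dimensional vector spaces, and let $v:H\to V$ be a homomorphism. Put $V^1=V^0+\C\,v(W_{-2})$. These data underlie an object of $\FHS$, necessarily unique, if and only if
\begin{itemize}
\item[(a)] $v$ induces an injection $W_{-2,\C}\to V/V^0$, and
\item[(b)] $v$ embeds $\gr_{-1}$ as a lattice in $V/V^1$, and the quotient $A$ is an abelian variety.
\end{itemize}
A pair $(f,g)$ with $gv=v'f$ is a morphism if and only if $f(W_i)\subseteq W'_i$ for $i=-1,-2$ and $g(V^0)\subseteq V'^0$.
\end{lemma}

\begin{proof}
Let $p:H_\C\to V/V^0$ be the linear map induced by $v|_{H_\Z}$. Since $H_\Z$ spans $H_\C$, the isomorphism $\sigma$ has to be induced by $p$. This forces $\FH=\Ker p$ and the stated value of $V^1$.

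With these choices, (a) says that $\FH\cap W_{-2,\C}=0$. The surjectivity of $\sigma$ and the condition $\FH+W_{-1,\C}=H_\C$ say together that
\begin{equation}\label{onto}
p(W_{-1,\C})=V/V^0 .
\end{equation}
Condition (b) implies \eqref{onto}, because a lattice spans. When \eqref{onto} holds, $p$ identifies the quotient of $\gr_{-1,\C}$ by its Hodge filtration with $V/V^1$. By (R), the required condition on $\gr_{-1}$ is then exactly (b).

Finally, a pair $(f,g)$ as in the statement commutes with $p$ and $p'$. So it respects $\FH$, $\sigma$ and $V^1$.
\end{proof}

\subsection{\'Etale structures}\label{etale}
Call $(H,V)$ \emph{\'etale} if $H^0=0$ and $V^0=0$. The inclusion $c:\MHS\to\FHS$ sends a mixed Hodge structure to the \'etale object $(H_\Z,H_\C/\FH)$, with $\sigma$ the identity. The forgetful functor $(H,V)_{\et}:=H_{\et}$ is left inverse to $c$. For \'etale $(H,V)$, the pair $(1,\sigma)$ is a natural isomorphism $c(H_{\et})\to(H,V)$. Thus $c$ and $(\ )_{\et}$ identify $\MHS$ with the full subcategory of \'etale objects.

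\subsection{Construction}
The next lemma is our only tool for showing that a map is algebraic.

\begin{lemma}\label{key}
Let $L$ be an algebraic group, $P\to X$ a Zariski locally trivial principal $L$-bundle over a projective variety, and $Y$ a variety with an algebraic action of $L$. Then every $L$-equivariant holomorphic map $\varphi:P\to Y$ is algebraic.
\end{lemma}

\begin{proof}
Choose algebraic sections $s_i$ of $P$ over a finite open cover $(X_i)$, and write $s_j=l_{ij}\cdot s_i$. Glue the $X_i\times Y$ into a variety $E$ over $X$ by means of $(x,y)\mapsto(x,l_{ij}(x)\cdot y)$. By equivariance, the graphs of the maps $\varphi s_i$ glue to a holomorphic section $X\to E$, which is algebraic by (G). So each $\varphi s_i$ is algebraic, and so is $\varphi(l\cdot s_i(x))=l\cdot\varphi s_i(x)$ on $P|_{X_i}\cong L\times X_i$.
\end{proof}

\begin{propose}\label{group}
Let $(H,V)\in\FHS$. Then $v$ embeds $W_{-1}$ as a discrete subgroup of $V$. The complex Lie group $G=V/W_{-1}$ has a structure of connected algebraic group with $T=W_{-2,\C}/W_{-2}$ and $V(G)=V^0$.
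\end{propose}

\begin{proof}
Extend a basis of $W_{-2}$ to a basis of $W_{-1}$. By (a) and (b) its image in $V$ is $\R$-linearly independent, which proves the first claim. We have $V^1=W_{-2,\C}\oplus V^0$ by (a), and $V^1\cap W_{-1}=W_{-2}$ by (b). Hence there is an exact sequence of complex Lie groups
$$0\to L\to G\to A\to 0,\qquad L=(W_{-2,\C}/W_{-2})\times V^0\cong\G_m^r\times\G_a^s .$$
In particular $G$ is a holomorphic principal $L$-bundle over the projective variety $A$. By (G) we may give it the structure of a Zariski locally trivial algebraic bundle.

Addition $G\times G\to G$ is equivariant for $L\times L$, acting on the target by $y\mapsto y+l+l'$. Negation $G\to G$ is equivariant for $L$, acting on the target by $y\mapsto y-l$. Both are algebraic by Lemma~\ref{key}. So $G$ is an algebraic group, and the sequence above is its decomposition (C).
\end{proof}

\section{Formal Hodge realization}

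\subsection{Paradigma}\label{motives}
Let $M=[F\stackrel{u}{\to}G]\in\ML$, and keep the notation of (C). By (F), giving $u$ means giving a homomorphism $F_{\et}\to G(\C)$ and a linear map $\Lie F^0\to\Lie G$. Put $G_\times=G/V(G)$ and $M_{\et}=[F_{\et}\to G_\times]$. Deligne's 1-motives are those with $F^0=0$ and $V(G)=0$, and $(\ )_{\et}$ is the identity on them.

For any $M$, the exponential $\exp_G:\Lie G\to G(\C)$ is a surjective homomorphism with discrete kernel. Set
\begin{gather*}
H_\Z=\{(x,z)\in F_{\et}\times\Lie G\ :\ u(x)=\exp_G z\},\\
W_{-1}=0\times\Ker\exp_G,\qquad W_{-2}=0\times\Ker\exp_T .
\end{gather*}
Then $H_\Z/W_{-1}=F_{\et}$, so $H_\Z$ is free of finite rank and $W_{-1}$ is saturated. For a Deligne 1-motive, $\TH(M)$ is by definition $(H_\Z,W_*)$ with $\FH=\Ker(H_\C\to\Lie G)$. We assume nothing else about $\TH$.

\subsection{Construction}
For $M\in\ML$ put
$$H=F^0\times H_\Z,\qquad V=\Lie G,\qquad V^0=\Lie V(G).$$
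Let $v:H\to V$ be the second projection on $H_\Z$, and on $F^0$ the homomorphism with the same differential as $u$.

We check the conditions of Lemma~\ref{red}. Since $T$ is a torus, $v$ identifies $W_{-2,\C}$ with $\Lie T$. This gives (a), and shows that $V^1=\Lie L$. The map $\exp_L$ is surjective with kernel $W_{-2}$. So the snake lemma, applied to the exponentials of $0\to L\to G\to A\to0$, identifies $\gr_{-1}$ with $\Ker\exp_A\subseteq\Lie A=V/V^1$. This gives (b), and shows that $W_{-2}$ is saturated.

\begin{defn}
$\TF(M)$ is the object of $\FHS$ determined by these data.
\end{defn}

A homomorphism of algebraic groups respects $T$ and $V(G)$ and commutes with $\exp$. Hence $\TF$ is a functor, again by Lemma~\ref{red}. By the uniqueness in that lemma, it is the functor of \cite[2.2]{FHS}.

\subsection{Conclusion}
We now prove the theorem.

\medskip\noindent\emph{Full faithfulness.}
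Let $(f,g):\TF(M)\to\TF(M')$ be a morphism. If it is the realization of $(\alpha,\gamma):M\to M'$, then $\alpha$ is the map induced by $f$ on $F=H/W_{-1}$, and $\gamma$ is the map induced by $g$ on $G(\C)=V/W_{-1}$. So there is at most one such $(\alpha,\gamma)$.

Conversely, as $f(W_{-1})\subseteq W'_{-1}$ and $gv=v'f$, these rules define a homomorphism $\alpha:F\to F'$ and a holomorphic homomorphism $\gamma:G\to G'$. On $V(G)$, the map $\gamma$ is the linear map $g:V^0\to V'^0$. On $T=W_{-2,\C}/W_{-2}$, it is the homomorphism to $T'$ given by the integer matrix of $f:W_{-2}\to W'_{-2}$. Thus $\gamma|_L$ is algebraic. Let $L$ act on $G'$ by translation through $\gamma|_L$. Then $\gamma$ is equivariant, hence algebraic by Lemma~\ref{key} applied to $G\to A$.

The relation $gv=v'f$ gives $\gamma u=u'\alpha$: on $F_{\et}$ by applying $\exp$, and on $F^0$ by taking differentials. So $(\alpha,\gamma)$ is a morphism of 1-motives. Its realization is $(f,g)$, since an element of $H'_\Z$ is determined by its images in $F'_{\et}$ and $V'$.

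\medskip\noindent\emph{Essential surjectivity.}
Given $(H,V)\in\FHS$, let $G=V/W_{-1}$ be the group of Proposition~\ref{group}. Then $\Lie G=V$, and $\exp_G$ is the quotient map. Put $F=H^0\times(H_\Z/W_{-1})$. Let $u:F\to G$ be induced by $v$ on $H_\Z/W_{-1}$, and have the same differential as $v$ on $H^0$. The map
$$H_\Z\longrightarrow F_{\et}\times_{G(\C)}V,\qquad x\longmapsto(x\bmod W_{-1},\,v(x)),$$
is a morphism of extensions of $F_{\et}$ by $W_{-1}$, hence an isomorphism. Together with the identities of $H^0$ and $V$, it matches $v$ and $W_{-1}$, and also $W_{-2}$ and $V^0$ by Proposition~\ref{group}. So $(H,V)\cong\TF([F\to G])$ by Lemma~\ref{red}.

\medskip\noindent\emph{The diagram.}
The statements on left inverses were seen in \ref{etale} and \ref{motives}. Since $\exp:V^0\to V(G)$ is bijective, the natural map
$$H_\Z=F_{\et}\times_{G(\C)}\Lie G\longrightarrow F_{\et}\times_{G_\times(\C)}\Lie G_\times$$
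is an isomorphism. It matches $W_{-1}$, the kernel of the projection to $F_{\et}$. It matches $W_{-2}$, as $T$ maps isomorphically onto the torus of $G_\times$. It matches $\FH$, which on both sides is the kernel of the linear map to $V/V^0=\Lie G_\times$. Hence $\TF(M)_{\et}=\TH(M_{\et})$.

By construction, $M$ is a Deligne 1-motive if and only if $\TF(M)$ is \'etale. In that case $(1,\sigma)$ identifies $c\,\TH(M)$ with $\TF(M)$. So $\TF$ restricts to an equivalence between $\MD$ and the \'etale objects, and by \ref{etale} the functor $\TH:\MD\to\MHS$ is an equivalence.

\medskip\noindent\emph{The involution.}
Let $M\mapsto M^\vee$ be Cartier duality on $\ML$ \cite[\S 5]{LAU}. Choose a quasi-inverse $S$ of $\TF$ and put $(H,V)^\vee=\TF\bigl(S(H,V)^\vee\bigr)$. The biduality isomorphism carries over along the equivalence, and $\TF(M)^\vee\cong\TF(M^\vee)$ naturally in $M$. This is the involution of \cite[2.3]{FHS}, and $\TF$ is an equivalence of categories with involution. \qed

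\medskip
On $\MHS$ this involution is the usual $\ihom(-,\Z(1))$. Indeed, Laumon's duality extends Deligne's, and $\TH(M^\vee)\cong\ihom(\TH(M),\Z(1))$ for $M\in\MD$ by \cite[10.2]{D}. As in \cite{FHS}, we quote this classical identification; it plays no part in the proof above.

\begin{example}
The conditions on $V^0$ and $W_{-2}$ in Lemma~\ref{red} are what separates algebraic from holomorphic homomorphisms. The maps $\exp:\G_a\to\G_m$ and $\G_m\to\C^*/q^{\Z}$, for $0<|q|<1$, are holomorphic but not algebraic. Each gives a pair $(f,g)$ with $gv=v'f$ which respects $W_{-1}$. The first does not respect $V^0$, and the second does not respect $W_{-2}$.
\end{example}

\end{document}
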